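\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\rw}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
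\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The chain rule for random controlled rough paths\\ A short proof through measures on marked forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue and Salkeld showed that random controlled rough paths, whose coefficients are indexed by Lions forests, are closed under composition with smooth functions of a point and a probability measure. We give a short proof of this chain rule at every order, including its polynomial bound and its moment estimates.

We read the coefficients of a path as the densities of one signed measure on ordinary rooted forests, whose nodes are marked by points of the probability space. The coupled coproduct then becomes the ordinary sum over cuts, and the theorem follows from the one-variable Taylor formula and H\"older's inequality. We also state three conditions that the original argument uses tacitly, and show that the conclusion can fail without each of them.
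\end{abstract}

\noindent{\bf Keywords:} Probabilistic rough paths, random controlled rough paths, Lions derivative

\smallskip
\noindent{\bf MSC2020:} Primary 60L30; Secondary 41A58, 46G05

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the chain rule of Delarue and Salkeld \cite[Theorem 4.11]{DS22}. It says that if two random paths $X$ and $Y$ are controlled by a probabilistic rough path, then so is $f(X_t,\cL(Y_t))$ for every smooth $f$. This is the step that gives a meaning to the integrand in the McKean--Vlasov equation
\[
dX_t=f\big(X_t,\cL(X_t)\big)\,dW_t .
\]

\subsection{A short review of composition theorems}

Controlled paths were introduced by Gubinelli \cite{Gub04}. Their composition with smooth functions is treated at arbitrary order in \cite[Lemma 8.4]{Gub10} for branched rough paths, in \cite{BG20} for geometric rough paths, and in \cite[Theorem 4.16]{Hai14} for regularity structures.

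Rough mean-field equations go back to Cass and Lyons \cite{CL15}. Bailleul, Catellier and Delarue \cite{BCD20} allowed the law to enter the coefficient of the noise, and proved the chain rule for H\"older exponents above $1/3$. Other approaches at that level of regularity cover rough common noise \cite{FHL25} and Gaussian drivers \cite{BC26}. For lower regularity, Delarue and Salkeld \cite{DS21,DS22} introduced Lions forests and a coupled Hopf algebra. The Taylor expansions and the algebra were developed further in \cite{Sal23a,Sal23b}.

The proof in \cite{DS22} is the only one we know at arbitrary order. It expands each coefficient of the composed path and matches the result with the required jet. The matching uses identities for coproduct multiplicities, coupling maps and ghost hyperedges (Proposition 3.13 and Lemmas 4.14, 4.16 and 4.19 there), and separate results on products and expectations (Propositions 4.26--4.28).

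\subsection{From Lions forests to measures on marked forests}

A Lions forest has a partition of its nodes, and its coefficient depends on one sample point for each block. Write that sample point on the nodes of the block, and forget the partition. The result is an ordinary decorated forest, and the coefficient is the density of a measure on such forests.

Three things now simplify. Multiplying jets is convolving measures. Taking the expectation of a random measure performs the detagging and removes the ghost hyperedges. Finally, re-expansion from time $s$ to time $t$ is the usual sum over cuts \cite{CK98}, and it does not depend on which sample is tagged. It therefore commutes with convolution and with expectation. A Lions--Taylor polynomial is built from these two operations, so no terms remain to be matched.

\subsection{Contributions}

We prove the chain rule as Theorem \ref{thm:main}, for the same class of functions and with the same coefficients as in \cite{DS22}, and with an explicit polynomial bound. From \cite{DS21,DS22} we take only definitions. The required Lions--Taylor expansion and the symmetry of the derivatives are proved below. The printed statement in \cite{DS22} omits three conditions on which its proof relies; Remark \ref{rem:hyp} lists them, with counterexamples. We do not revisit the results of that paper on integration and stability.

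The division of the remainder into three terms is the classical one, and we follow Hairer's argument \cite{Hai14}. Labelling nodes by particles is also a known idea: it is discussed in \cite{DS21,DS22,Sal23b}, and set aside there in favour of partitions. What we add is the use of \emph{measures} on forests labelled by sample points, which lets the classical argument run in the mean-field setting.

\subsection{Organisation}

Section \ref{sec:taylor} proves a Taylor formula whose arguments are measures. Section \ref{sec:prp} recalls probabilistic rough paths and translates jets into measures. Section \ref{sec:rcrp} states and proves the chain rule.

\subsection{Notations}

We work on a probability space $(\Omega,\mathcal F,\bP)$ carrying a uniform random variable $\iota:\Omega\to[0,1]$. This is no restriction: one may pass to $\Omega\times[0,1]$ and let all data ignore the second coordinate, which changes no norm.

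The variable $\omega_0\in\Omega$ is the tagged sample. For a finite set $H$, we write $\omega_H=(\omega_h)_{h\in H}$ for further independent samples and $\bE^H$ for integration over them. For a function $\varphi(\omega_0,\omega_H)$, put
\[
|\varphi|_r(\omega_0)=\|\varphi(\omega_0,\cdot)\|_{L^r(\Omega^H)},\qquad
\|\varphi\|_r=\|\varphi\|_{L^r(\Omega\times\Omega^H)} .
\]
Exceptional sets of $\omega_0$ are taken to be independent of time; otherwise, suprema over time should be read as essential suprema. The Dirac mass at $\tau$ is $\varepsilon_\tau$. Constants $C$ depend only on the exponents $\alpha,\beta$ and the dimensions $d,e$.

\section{Taylor expansions on the Wasserstein space}\label{sec:taylor}

Throughout this section $n\ge1$, and $f$ maps $\bR^e\times\mathcal P_2(\bR^e)$ to a finite-dimensional space.

\subsection{Partition sequences and iterated derivatives}

Let $A_k$ be the set of sequences $a=(a_1,\dots,a_k)$ of nonnegative integers such that $a_r\le1+\max(0,a_1,\dots,a_{r-1})$ for every $r$. Let $m[a]=\max(0,a_1,\dots,a_k)$. Each element of $A_{k+1}$ is uniquely of the form $(a,j)$ with $a\in A_k$ and $0\le j\le m[a]+1$.

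Starting from $\partial_\emptyset f=f$, define $\partial_{(a,j)}f$ by differentiating $\partial_af(x,\mu,v_1,\dots,v_{m[a]})$ in $x$ if $j=0$, in $v_j$ if $1\le j\le m[a]$, and in $\mu$ if $j=m[a]+1$. The last is a Lions derivative \cite[Chapter 5]{CD18}, and it creates the variable $v_{m[a]+1}$.

We write $f\in C_b^{n,(n)}$ if the derivatives of orders $1,\dots,n$ exist and are bounded and Lipschitz, for the $1$-Wasserstein distance in $\mu$. The quantity $\|f\|$ is the sum of their suprema and of the Lipschitz constants of those of order $n$. We fix such an $f$.

Let $\cB=\bR^e\times L^{n+1}(\Omega;\bR^e)$. For $z=(x,y)\in\cB$, write
\[
z^{(0)}=x,\qquad z^{(j)}=y(\omega_j)\ \ (j\ge1),\qquad
\partial_af(z)=\partial_af\big(x,\cL(y),y(\omega_1),\dots,y(\omega_{m[a]})\big).
\]
For $k\le n$ and $\xi_1,\dots,\xi_k\in\cB$, set
\[
D^kf(z)[\xi_1,\dots,\xi_k]=\sum_{a\in A_k}\bE^{1,\dots,m[a]}\Big[\partial_af(z)\cdot\xi_1^{(a_1)}\otimes\dots\otimes\xi_k^{(a_k)}\Big].
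\]

\begin{lemma}\label{lem:deriv}
On every finite-dimensional affine subspace of $\cB$, the map $z\mapsto f(z)$ is of class $C^n$, with $k$-th derivative $D^kf(z)$. In particular, $D^kf(z)$ is symmetric.
\end{lemma}

\begin{proof}
Let $a\in A_k$ with $k<n$, let $m=m[a]$, and let $\delta\in\cB$. The partial derivatives of $\partial_af$ are jointly continuous, so
\[
\frac{d}{d\lambda}\partial_af(z+\lambda\delta)
=\sum_{j=0}^m\partial_{(a,j)}f(z+\lambda\delta)\cdot\delta^{(j)}
+\bE^{m+1}\big[\partial_{(a,m+1)}f(z+\lambda\delta)\cdot\delta^{(m+1)}\big].
\]
The derivatives of $f$ are bounded, and products of at most $n$ elements of $L^{n+1}$ are integrable. We may therefore differentiate under the expectation. Summing over $a$ shows that $D^kf(z)[\xi_1,\dots,\xi_k]$ has derivative $D^{k+1}f(z)[\xi_1,\dots,\xi_k,\delta]$ in the direction $\delta$. These expressions are continuous on finite-dimensional subspaces, by dominated convergence. Symmetry is then the classical Schwarz theorem.
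\end{proof}

\subsection{Expansion in measure-valued directions}

Let $\fM$ be a commutative measurable monoid with unit $\one$, and let $*$ denote convolution of measures on $\fM$. A \emph{direction} is a pair $V=(u,v)$, where $u$ is an $\bR^e$-valued measure on $\fM$ and $\omega\mapsto v(\omega)$ is a kernel of such measures, with total variation bounded by an element of $L^{n+1}$. Thus $V(B)\in\cB$ for every measurable $B\subset\fM$. We write $V^{(0)}=u$ and $V^{(j)}=v(\omega_j)$, and we identify $\xi\in\cB$ with the direction $\xi\varepsilon_\one$.

Let $a\in A_k$ with $k\le n+1$, and let $g(\omega_1,\dots,\omega_{m[a]})$ take values in the linear maps on $(\bR^e)^{\otimes k}$. Whenever the integral converges absolutely, for instance when $g$ is bounded, define the measure
\begin{equation}\label{eq:Lambda}
\Lambda_{a,g}[V_1,\dots,V_k]=\bE^{1,\dots,m[a]}\Big[g\cdot V_1^{(a_1)}*\dots*V_k^{(a_k)}\Big].
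\end{equation}
The derivatives extend to directions by $D^kf(z)=\sum_{a\in A_k}\Lambda_{a,\partial_af(z)}$. Writing $V^k$ for $k$ copies of $V$, the Taylor polynomial at $z$ is
\[
P_z(V)=\sum_{k=0}^n\frac1{k!}D^kf(z)[V^k].
\]

\begin{lemma}[Change of base point]\label{lem:taylor}
For $z,\delta\in\cB$ and every direction $V$,
\[
P_{z+\delta}(V)-P_z(V+\delta)=\sum_{k=0}^n\sum_{a\in A_n}\Lambda_{a,g_{a,k}}[V^k,\delta^{n-k}],
\]
where
\begin{equation}\label{eq:g}
|g_{a,k}|\le\|f\|\Big(\sum_{j=0}^{m[a]}|\delta^{(j)}|+\bE^{m[a]+1}|\delta^{(m[a]+1)}|\Big).
\end{equation}
\end{lemma}

\begin{proof}
The measure $D^kf(z)[V_1,\dots,V_k]$ is the image, under multiplication $\fM^k\to\fM$, of the measure that gives $B_1\times\dots\times B_k$ the mass $D^kf(z)[V_1(B_1),\dots,V_k(B_k)]$. The same description applies to each $\Lambda_{a,g}$. Measures are determined on rectangles, so linear identities between such multilinear forms extend from $\cB$ to directions. Since $\fM$ is commutative, symmetry extends as well. The binomial theorem now gives
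\[
P_z(V+\delta)=\sum_{k=0}^n\frac1{k!}\sum_{j=0}^{n-k}\frac1{j!}D^{k+j}f(z)[V^k,\delta^j].
\]
By Lemma \ref{lem:deriv} and Taylor's formula for $\lambda\mapsto D^kf(z+\lambda\delta)[\,\cdot\,]$, we have the following identity of $k$-linear forms:
\[
D^kf(z+\delta)[\,\cdot\,]-\sum_{j=0}^{n-k}\frac1{j!}D^{k+j}f(z)[\,\cdot\,,\delta^j]
=\int\big(D^nf(z+\lambda\delta)-D^nf(z)\big)[\,\cdot\,,\delta^{n-k}]\,\nu_k(d\lambda).
\]
Here $\nu_n=\varepsilon_1$, and $\nu_k(d\lambda)=(1-\lambda)^{n-k-1}d\lambda/(n-k-1)!$ on $[0,1]$ for $k<n$. Evaluate at $V^k$, divide by $k!$ and sum over $k$. This proves the formula, with
\[
g_{a,k}=\frac1{k!}\int\big(\partial_af(z+\lambda\delta)-\partial_af(z)\big)\,\nu_k(d\lambda).
\]
Each $\nu_k$ has mass at most $1$, so \eqref{eq:g} follows from the Lipschitz bound on $\partial_af$.
\end{proof}

The case $V=0$ is the Lions--Taylor expansion of \cite[Theorem 2.15]{DS22}.

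\section{Probabilistic rough paths and marked forests}\label{sec:prp}

\subsection{Lions forests and jets}

Consider finite rooted forests $T$ with labels in $\{1,\dots,d\}$. The $|T|$ nodes are partitioned into a tagged block $h_0$, possibly empty, and a set $H^T$ of nonempty blocks, called hyperedges. There are three operations:
\begin{itemize}
\item $T\circledast T'$ is the disjoint union, with the two tagged blocks merged;
\item $\cE T$ turns the tagged block, if it is nonempty, into a hyperedge;
\item $\lfloor T\rfloor_i$ attaches the roots to a new tagged root with label $i$.
\end{itemize}
The \emph{Lions forests} are those generated by these operations from the empty forest $\one$. (This is equivalent to \cite[Definition 3.1]{DS22}; see \cite[Proposition 2.7]{DS21}.)

A \emph{cut} of a forest is a set of nodes containing the parent of each of its members. It splits $T$ into a root part $S$, formed by these nodes, and a prune $\Upsilon$, formed by the others. Both inherit their blocks from $T$, and both are Lions forests, by induction on the three operations.

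Fix $0<\alpha\le\beta$. The grade of $T$ is $\scG[T]=\alpha|h_0|+\beta(|T|-|h_0|)$. We also write
\[
\scG^{(0)}[T]=\scG[T],\qquad \scG^{(j)}[T]=\scG[\cE T]=\beta|T|\ge\scG[T]\quad(j\ge1).
\]
Let $\gamma$ be the least grade of a nonempty forest that exceeds $1-\alpha$, and let $n$ be the largest integer with $n\alpha<\gamma$. We only use that
\begin{equation}\label{eq:gamma}
\alpha\le\gamma\le(n+1)\alpha .
\end{equation}
The finite sets of Lions forests of grade $\le\gamma$ and $<\gamma$ are denoted by $\scF^{\le}$ and $\scF^{<}$.

A \emph{jet} $u$ is a finitely supported family of measurable functions $\la u,T\ra(\omega_0,\omega_{H^T})$, indexed by Lions forests. The truncation $\pi u$ keeps the coefficients indexed by $\scF^<$. Forests are taken up to isomorphism, so coefficients are invariant under automorphisms. A term produced on a forest isomorphic to $T$ is transferred to $T$ by averaging over the isomorphisms, which increases no $L^r$ norm. The coefficients in \cite{DS22} also carry a tensor index at each node; we absorb it into the label.

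\subsection{Probabilistic rough paths}

A \emph{dual pair} $(p,q)$ consists of exponents $p[T]\in[1,\infty)$ and $q[T]\in[1,\infty]$ for $T\in\scF^\le$, with $q[T]=\infty$ exactly when $T=\one$, such that
\begin{equation}\label{eq:dual}
\begin{gathered}
\frac1{p[T]}=\frac1{p[\one]}-\frac1{q[T]},\qquad
\frac1{q[T]}\ge\frac1{q[\Upsilon]}+\frac1{q[S]}\quad\text{for each cut of }T,\\
q[\cE T]=q[T],\qquad \frac1{q[T\circledast T']}=\frac1{q[T]}+\frac1{q[T']},
\end{gathered}
\end{equation}
whenever the forests involved belong to $\scF^\le$.

\begin{definition}\label{def:prp}
A \emph{probabilistic rough path} is a family of scalar jets $(\rw_{s,t})_{0\le s<t\le1}$ on $\scF^\le$, with $\la\rw,\one\ra=1$, that satisfies Chen's relation and the following conditions. First, for forests in $\scF^\le$ and almost everywhere,
\begin{equation}\label{eq:char}
\begin{aligned}
\la\rw,T\circledast T'\ra&=\la\rw,T\ra\la\rw,T'\ra,\\
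\la\rw,\cE T\ra(\omega_0,\omega_{h_0},\omega_{H^T})&=\la\rw,T\ra(\omega_{h_0},\omega_{H^T})\qquad(h_0\ne\emptyset).
\end{aligned}
\end{equation}
Second, for each nonempty $T\in\scF^\le$,
\[
w_T:=\sup_{s<t}\frac{|\la\rw_{s,t},T\ra|_{q[T]}}{(t-s)^{\scG[T]}}\in L^{q[T]}(\Omega),\qquad
w_T^*:=\sup_{s<t}\frac{\|\la\rw_{s,t},T\ra\|_{q[T]}}{(t-s)^{\beta|T|}}<\infty .
\]
\end{definition}

The number $w_T^*$ is the H\"older norm of $\rw$ at $\cE T$. Its finiteness is the bound displayed just after \cite[Definition 3.18]{DS22}. We shall not need Chen's relation.

\subsection{Jets as measures}

From now on, $\fM$ is the set of labelled rooted forests, up to isomorphism, in which each node also carries a \emph{mark} in $\Omega$. These forests have no blocks. A function on $\fM$ is measurable if it is measurable in the marks on each underlying forest. Disjoint union makes $\fM$ a commutative measurable monoid.

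For a Lions forest $T$, let $T(\omega_0,\omega_{H^T})\in\fM$ carry the mark $\omega_0$ on $h_0$ and the mark $\omega_h$ on each $h\in H^T$. With a jet $u$ we associate the random measure
\begin{equation}\label{eq:hat}
\widehat u(\omega_0)=\sum_T\bE^{H^T}\Big[\la u,T\ra(\omega_0,\omega_{H^T})\,\varepsilon_{T(\omega_0,\omega_{H^T})}\Big].
\end{equation}

Conversely, given a marked forest, form blocks by grouping the nodes whose marks have the same value of $\iota$, and take as the variable of a block the mark of any of its nodes. A function of these data becomes a measurable function on $\fM$ after averaging over the finitely many choices. For every $\omega_0$ and almost every $\omega_{H^T}$, the values $\iota(\omega_0)$ and $\iota(\omega_h)$ are all distinct. The procedure then recovers the blocks of $T$ and their variables from $T(\omega_0,\omega_{H^T})$.

\begin{lemma}\label{lem:W}
There is a measurable multiplicative function $W_{s,t}:\fM\to\bR$ such that, for all $T\in\scF^\le$,
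\[
W_{s,t}\big(T(\omega_0,\omega_{H^T})\big)=\la\rw_{s,t},T\ra(\omega_0,\omega_{H^T})\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
On a marked tree, form the blocks and tag the block of the root. If the result lies in $\scF^\le$, evaluate $\rw_{s,t}$ on it; otherwise assign the value $0$. Extend multiplicatively to forests. The identity holds by definition for $\one$ and for trees $\lfloor T\rfloor_i$. By \eqref{eq:char} it is preserved by $\circledast$ and $\cE$. Neither operation lowers the grade, so the induction stays in $\scF^\le$.
\end{proof}

Define $\Gamma=\Gamma_{s,t}$ on Dirac masses by
\[
\Gamma\varepsilon_\tau=\sum_{\text{cuts of }\tau}W_{s,t}(\text{prune})\,\varepsilon_{\text{root part}},
\]
and extend it to measures by integration. It acts on a direction through each of its two components. A cut of $\tau\tau'$ is a pair of cuts, and $W_{s,t}$ is multiplicative. Hence $\Gamma(u*u')=\Gamma u*\Gamma u'$. Moreover, $\Gamma$ is a fixed linear map, independent of $\omega_0,\omega_1,\dots$. Fubini's theorem in \eqref{eq:Lambda} therefore gives
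\begin{equation}\label{eq:commute}
\Gamma\Lambda_{a,g}[V_1,\dots,V_k]=\Lambda_{a,g}[\Gamma V_1,\dots,\Gamma V_k],
\end{equation}
provided that the right-hand side is finite when $W_{s,t}$, $g$ and the $V_r$ are replaced by their absolute values. This is the identity that replaces the combinatorics of couplings.

We now express $\Gamma$ and $\Lambda$ in coefficients. Once $\omega_0$ is fixed, a pair of jets $V=(u,v)$ gives the direction $(\widehat u(\omega_0),\widehat v(\cdot))$. Write
\[
\la V,T\ra^{(0)}=\la u,T\ra(\omega_0,\omega_{H^T}),\qquad
\la V,T\ra^{(j)}=\la v,T\ra(\omega_j,\omega_{H^T})\quad(j\ge1).
\]
For $a\in A_k$ and forests $T_1,\dots,T_k$, let $\Theta_j$ be the $\circledast$-product of the $T_r$ with $a_r=j$, and put
\[
\cE^a[T_1,\dots,T_k]=\Theta_0\circledast\cE\Theta_1\circledast\dots\circledast\cE\Theta_{m[a]}.
\]
The grade of this forest is $\sum_r\scG^{(a_r)}[T_r]$. If $j\ge1$ and $\Theta_j$ has tagged nodes, they become a hyperedge, whose variable is $\omega_j$. The remaining variables among $\omega_1,\dots,\omega_{m[a]}$ are the \emph{ghosts}, and $\bE^{\rm gh}$ integrates over them.

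\begin{lemma}\label{lem:dict}
The measure $\widehat u(\omega_0)$ determines each $\la u,T\ra(\omega_0,\cdot)$ almost everywhere. For jets supported on $\scF^<$, and under absolute convergence, the operations $\Gamma$ and $\Lambda_{a,g}$ produce the measures of the jets
\begin{align}
\la\Gamma_{s,t}u,S\ra&=\sum_{T}\ \sum_{\substack{\text{cuts of $T$}\\ \text{with root part }S}}
\bE^{\{h\in H^T:\,h\cap S=\emptyset\}}\big[\la u,T\ra\la\rw_{s,t},\Upsilon\ra\big],\label{eq:Gcoef}\\
\big\la\Lambda_{a,g}[V_1,\dots,V_k],T\big\ra&=\sum_{\cE^a[T_1,\dots,T_k]=T}
\bE^{\rm gh}\Big[g\cdot\bigotimes_{r=1}^k\la V_r,T_r\ra^{(a_r)}\Big].\label{eq:Lcoef}
\end{align}
In \eqref{eq:Gcoef}, each block of $S$ or of the prune $\Upsilon$ uses the variable of the block of $T$ that contains it.
\end{lemma}

\begin{proof}
Fix $\omega_0$ and $T$, and argue one coordinate of $u$ at a time. On a marked forest, form the blocks and tag the one with value $\iota(\omega_0)$. Let $\psi$ be the sign of $\la u,T\ra(\omega_0,\cdot)$ if the result is $T$, and $0$ otherwise. Then $\int\psi\,d\widehat u(\omega_0)=|\la u,T\ra|_1(\omega_0)$. Thus $u\mapsto\widehat u(\omega_0)$ is injective.

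For \eqref{eq:Gcoef}, apply $\Gamma$ to \eqref{eq:hat} and use Lemma \ref{lem:W}. For \eqref{eq:Lcoef}, insert \eqref{eq:hat} into \eqref{eq:Lambda}. The union of the marked forests $T_r(\omega_{a_r},\omega_{H^{T_r}})$ is $\cE^a[T_1,\dots,T_k]$, marked by its variables. In both cases, integrate first over the variables that mark no node of the resulting forest.
\end{proof}

We henceforth identify jets with their measures. Note that $\Gamma$ fixes $\varepsilon_\one$ and, by \eqref{eq:Gcoef}, preserves jets supported on $\scF^<$.

\section{Random controlled rough paths and the chain rule}\label{sec:rcrp}

\subsection{Definition of a random controlled rough path}

Fix an interval $J=[t_0,t_1]\subset[0,1]$. Let $\bQ$ be either $\bP$ or a Dirac mass $\varepsilon_{\omega_0}$. The first choice gives moment estimates and the second gives pathwise estimates, so that one argument proves both. For a family of jets $u=(u_{s,t})$ and $\rho\ge0$, put
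\[
\|u\|^{\bQ}_{p,\rho}=\sum_{T\in\scF^<}\Big\|\sup_{s<t\text{ in }J}(t-s)^{\scG[T]-\rho}\,|\la u_{s,t},T\ra|_{p[T]}\Big\|_{L^{p[T]}(\bQ)} .
\]
This quantity is nondecreasing in $\rho$, since $t-s\le1$.

\begin{definition}\label{def:rcrp}
Let $(\bX_t)_{t\in[0,1]}$ be a path of jets supported on $\scF^<$, and let
\[
\bX^\sharp_{s,t}=\bX_t-\Gamma_{s,t}\bX_s .
\]
We call $\bX$ a \emph{random controlled rough path}, and write $\bX\in\cD_\rw^{\gamma,p,q}$, if $\|\bX^\sharp\|^\bP_{p,\gamma}<\infty$ for $J=[0,1]$ and $\sup_t|\la\bX_t,T\ra|_{p[T]}\in L^{p[T]}(\Omega)$ for all $T\in\scF^<$.
\end{definition}

This is \cite[Definition 4.1]{DS22}. Indeed, in \eqref{eq:Gcoef} the empty prune contributes $\la u,S\ra$, and the other cuts are counted by the multiplicities $c'(T,\Upsilon,S)$ of that paper. The integrated blocks form its set $E^{T,\Upsilon,S}$, and our rule for the variables is the one encoded by its maps $\phi$ and $\varphi$.

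\subsection{Smooth images of random controlled rough paths}

\begin{theorem}\label{thm:main}
Let $0<\alpha\le\beta$, and let $\gamma$ and $n$ be as above. Let $(p_x,q)$ and $(p_y,q)$ be dual pairs with $p_x[\one],p_y[\one]\ge n+1$, and set
\[
p=p_x\wedge p_y,\qquad \frac1{p_z[T]}=\frac{n+1}{p[\one]}-\frac1{q[T]} .
\]
Let $\rw$ be a probabilistic rough path, let $\bX\in\cD_\rw^{\gamma,p_x,q}$ and $\bY\in\cD_\rw^{\gamma,p_y,q}$ be $\bR^e$-valued, and let $f\in C_b^{n,(n)}$ take values in $\mathrm{Lin}(\bR^d,\bR^e)$. Write $\bU_t=(\bX_t,\bY_t)$ and $z_t=\big(\la\bX_t,\one\ra(\omega_0),\la\bY_t,\one\ra\big)$. For $T\in\scF^<$, define
\begin{equation}\label{eq:Z}
\la\bZ_t,T\ra=\sum_{k=0}^n\frac1{k!}\sum_{a\in A_k}\ \sum_{\substack{T_1,\dots,T_k\ne\one\\ \cE^a[T_1,\dots,T_k]=T}}
\bE^{\rm gh}\Big[\partial_af(z_t)\cdot\bigotimes_{r=1}^k\la\bU_t,T_r\ra^{(a_r)}\Big],
\end{equation}
so that $\la\bZ_t,\one\ra=f\big(\la\bX_t,\one\ra,\cL(\la\bY_t,\one\ra)\big)$.

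Then $(p_z,q)$ is a dual pair and $\bZ\in\cD_\rw^{\gamma,p_z,q}$. Moreover, on every interval $J=[t_0,t_1]$, both for $\bQ=\bP$ and for $\bQ=\varepsilon_{\omega_0}$ with almost every $\omega_0$,
\begin{equation}\label{eq:bound}
\|\bZ^\sharp\|^\bQ_{p_z,\gamma}\le C\|f\|\,(K+K^{n+1}),\qquad K=(1+w)^2N,
\end{equation}
where
\begin{align*}
w&=\sum_{\one\ne T\in\scF^\le}\big(\|w_T\|_{L^{q[T]}(\bQ)}+w_T^*\big),\\
N&=\|\bX^\sharp\|^\bQ_{p_x,\gamma}+\|\bY^\sharp\|^\bP_{p_y,\gamma}
+\sum_{\one\ne T\in\scF^<}\Big(\big\|\,|\la\bX_{t_0},T\ra|_{p_x[T]}\big\|_{L^{p_x[T]}(\bQ)}+\|\la\bY_{t_0},T\ra\|_{p_y[T]}\Big).
\end{align*}
\end{theorem}

The proof is given in Subsection \ref{subsec:proof}.

\begin{remark}
Formula \eqref{eq:Z} is that of \cite[Theorem 4.11]{DS22}. The sum there omits the sequences $a$ with $\alpha\,\#\{r:a_r=0\}+\beta\,\#\{r:a_r>0\}\ge\gamma$, but these only produce forests outside $\scF^<$. For $\bQ=\varepsilon_{\omega_0}$, the bound \eqref{eq:bound} is the polynomial estimate of that theorem: $w$ and the four parts of $N$ are the first five arguments of its polynomial. The other two arguments, $|J|^\alpha$ and $|J|^\beta$, are not needed.
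\end{remark}

\begin{remark}\label{rem:hyp}
The following three conditions are used in the proof in \cite{DS22} but are not listed in the theorem there. All three hold automatically when $\alpha=\beta$ and $p_x=p_y$. In the counterexamples, $d=e=1$, $\bX=0$ and $f(x,\mu)=\int y\,\mu(dy)$. The symbol $\bullet$ is a single tagged node, and unspecified coefficients of $\bY$, and of $\rw$ on nonempty forests, are zero.
\begin{enumerate}
\item \emph{The order $\alpha\le\beta$.} Suppose that $\beta<\alpha<1/2$, and take $\la\bY_t,\bullet\ra=t^{\gamma-\alpha}$. Then $\bY$ is controlled. But $\la\bZ_t,\cE\bullet\ra=t^{\gamma-\alpha}$ is not $(\gamma-\beta)$-H\"older, so $\bZ$ is not controlled.

\item \emph{The integrability of $\bY$.} In \cite{DS22}, $p_z$ is defined from $p_x$ alone, which agrees with our definition when $p_y\ge p_x$. Some relation between the two exponents is necessary. Take $\alpha=\beta<1/2$ and $\la\bY_t,\bullet\ra=\xi\in L^{p_y[\bullet]}$, so that $\la\bZ_t,\cE\bullet\ra=\xi(\omega_1)$. If $p_x[\one]>(n+1)p_y[\one]$, this need not have the moment claimed there.

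\item \emph{The bound $w_T^*<\infty$ when $\cE T\notin\scF^\le$.} It is used in the proof of \cite[Proposition 4.27]{DS22}, and it must be counted in the norm of $\rw$. Take $\alpha=11/50$ and $\beta=15/50$, so that $\gamma=41/50$. Let $T$ be the chain of three tagged nodes, and put
\[
\la\rw_{s,t},T\ra=t^{3\alpha}-s^{3\alpha},\qquad \la\bY_t,T\ra=1,\qquad \la\bY_t,\one\ra=t^{3\alpha}.
\]
All the conditions on forests in $\scF^\le$ hold, and $\bY^\sharp=0$. Since $\scG[\cE T]>\gamma$, the only nonzero coefficient of $\bZ$ is $\la\bZ_t,\one\ra=t^{3\alpha}$. It is not $\gamma$-H\"older, so $\bZ$ is not controlled.
\end{enumerate}
\end{remark}

\subsection{H\"older estimates}

We keep the exponents of Theorem \ref{thm:main}; note that $(p,q)$ is a dual pair. For a family of pairs of jets $V=(u,v)$ supported on $\scF^<$, put
\[
\|V\|^{(0)}_\rho=\|u\|^\bQ_{p,\rho},\qquad
\|V\|^{(j)}_\rho=\sum_{T\in\scF^<}\ \sup_{s<t\text{ in }J}(t-s)^{\beta|T|-\rho}\,\|\la v_{s,t},T\ra\|_{p[T]}\quad(j\ge1).
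\]
The second quantity measures $v$ as it will appear after detagging. It is nondecreasing in $\rho$, and it is at most $\|v\|^\bP_{p,\rho}$ because $\beta|T|\ge\scG[T]$.

\begin{lemma}\label{lem:holder}
For all $j$ and $\rho$,
\begin{equation}\label{eq:HG}
\|\Gamma V\|^{(j)}_\rho\le C(1+w)\|V\|^{(j)}_\rho .
\end{equation}
For $a\in A_k$ with $1\le k\le n+1$, and for $g$ bounded and possibly depending on $s,t,\omega_0$,
\begin{equation}\label{eq:HL}
\big\|\Lambda_{a,g}[V_1,\dots,V_k]\big\|^\bQ_{p_z,\rho_1+\dots+\rho_k}\le C\sup|g|\prod_{r=1}^k\|V_r\|^{(a_r)}_{\rho_r}.
\end{equation}
\end{lemma}

\begin{proof}
For a cut of $T$, \eqref{eq:dual} gives $1/p[T]+1/q[\Upsilon]\le1/p[S]$. By the inequalities of Jensen and H\"older, the corresponding term $\varphi$ of \eqref{eq:Gcoef} satisfies
\begin{equation}\label{eq:cut}
|\varphi|_{p[S]}\le|\la u,T\ra|_{p[T]}\;w_\Upsilon\,(t-s)^{\scG[\Upsilon]},\qquad
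\|\varphi\|_{p[S]}\le\|\la u,T\ra\|_{p[T]}\;w^*_\Upsilon\,(t-s)^{\beta|\Upsilon|},
\end{equation}
where $w_\one=w_\one^*=1$. We have $\scG^{(j)}[T]=\scG^{(j)}[S]+\scG^{(j)}[\Upsilon]$, so the powers of $t-s$ match. Take suprema in time and, for $j=0$, apply H\"older's inequality under $\bQ$ with the same exponents. This proves \eqref{eq:HG}.

Next, consider a term $\varphi$ of \eqref{eq:Lcoef} with $T\in\scF^<$. Every forest met while building $T$ from the $T_r$ has grade at most $\scG[T]$. Hence \eqref{eq:dual} gives $1/q[T]=\sum_r1/q[T_r]$, and
\[
\sum_{r=1}^k\frac1{p[T_r]}=\frac k{p[\one]}-\frac1{q[T]}\le\frac1{p_z[T]} .
\]
Apply Jensen's inequality to the ghosts, and H\"older's inequality to all variables other than $\omega_0$. With $V_r=(u_r,v_r)$, this yields
\[
|\varphi|_{p_z[T]}\le\sup|g|\prod_{r:\,a_r=0}|\la u_r,T_r\ra|_{p[T_r]}\prod_{r:\,a_r>0}\|\la v_r,T_r\ra\|_{p[T_r]} .
\]
The powers of $t-s$ match because $\scG[T]=\sum_r\scG^{(a_r)}[T_r]$. Taking suprema in time and applying H\"older's inequality under $\bQ$ proves \eqref{eq:HL}.
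\end{proof}

These estimates are unchanged if all coefficients are replaced by their absolute values. Also, the total variation of $\widehat v(\omega)$ is at most $\sum_T|\la v,T\ra|_1(\omega)$, and $p[T]\ge n+1$. Thus all the pairs of jets used below are directions, and the integrals in \eqref{eq:commute} and Lemma \ref{lem:dict} converge absolutely.

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

The pair $(p_z,q)$ is dual because $0<1/p[T]\le1/p_z[T]\le1$. If $n=0$, then $\gamma=\alpha$, $\scF^<=\{\one\}$, and $C_b^{0,(0)}$ is the Lipschitz class, so the theorem is immediate. Assume that $n\ge1$.

Let $\bU_t^T$ keep only the coefficient of $T$ in $\bU_t$. For $s<t$ in $J$, put
\[
V_t=\bU_t-z_t=\sum_{T\ne\one}\bU^T_t,\qquad \delta=z_t-z_s,\qquad R=(\bX^\sharp_{s,t},\bY^\sharp_{s,t}).
\]
By \eqref{eq:Lcoef}, and by the definition of the remainders together with $\Gamma z_s=z_s$,
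\begin{equation}\label{eq:basic}
\bZ_t=\pi P_{z_t}(V_t),\qquad V_t+\delta=\Gamma V_s+R .
\end{equation}

\medskip\noindent\emph{Step 1: sizes of the arguments.}
Write $\bU_s=\Gamma_{t_0,s}\bU_{t_0}+\bU^\sharp_{t_0,s}$. The coefficient $z_{t_0}$ contributes only to the empty forest. Apply \eqref{eq:cut}, and bound the nonnegative powers of $s-t_0$ by $1$. For $T\ne\one$ and all $j$, we obtain
\begin{equation}\label{eq:sup}
\|\bU_s^T\|^{(j)}_{\scG^{(j)}[T]}+\|\bU_t^T\|^{(j)}_{\scG^{(j)}[T]}\le C(1+w)N .
\end{equation}
At this order the time weight equals $1$, so \eqref{eq:sup} is simply a uniform bound on the coefficient.

We have $\scG^{(j)}[T]\ge\alpha$ for $T\ne\one$. Also $\delta=\la\Gamma V_s+R,\one\ra$ by \eqref{eq:basic}, and $\gamma\ge\alpha$. Hence \eqref{eq:HG} and \eqref{eq:sup} give
\begin{equation}\label{eq:sizes}
\|R\|^{(j)}_\gamma,\quad
\|\Gamma\bU_s^T\|^{(j)}_{\scG^{(j)}[T]},\quad
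\|V_t\|^{(j)}_\alpha,\quad
\|\Gamma V_s\|^{(j)}_\alpha,\quad
\|\delta\|^{(j)}_\alpha\ \le\ CK .
\end{equation}

\medskip\noindent\emph{Step 2: the remainder.}
By \eqref{eq:commute}, $\Gamma P_{z_s}(V_s)=P_{z_s}(\Gamma V_s)$. Together with \eqref{eq:basic} and $\Gamma\bZ_s=\pi\Gamma\bZ_s$, this gives $\bZ^\sharp_{s,t}=\pi(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=P_{z_t}(V_t)-P_{z_s}(V_t+\delta),\\
I_2&=P_{z_s}(\Gamma V_s+R)-P_{z_s}(\Gamma V_s),\\
I_3&=\Gamma(1-\pi)P_{z_s}(V_s).
\end{align*}
We bound each term using \eqref{eq:HL} and \eqref{eq:sizes}.

By Lemma \ref{lem:taylor}, $I_1$ is a finite sum of terms $\Lambda_{a,g_{a,k}}[V_t^k,\delta^{n-k}]$ with $a\in A_n$. By \eqref{eq:g} and \eqref{eq:Lcoef}, the coefficients of such a term are bounded in norm by those of
\[
\|f\|\sum_{j=0}^{m[a]+1}\Lambda_{(a,j),1}\big[\,|V_t|^k,\,|\delta|^{n-k+1}\big].
\]
Here $|\cdot|$ replaces each coefficient by its norm, and exponents still denote repeated arguments. There are $n+1$ arguments, each of order $\alpha$, and $(n+1)\alpha\ge\gamma$. Therefore $\|I_1\|^\bQ_{p_z,\gamma}\le C\|f\|K^{n+1}$.

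By telescoping,
\[
I_2=\sum_{k=1}^n\frac1{k!}\sum_{i=0}^{k-1}D^kf(z_s)\big[(\Gamma V_s+R)^i,\,R,\,(\Gamma V_s)^{k-1-i}\big].
\]
Each term has one argument of order $\gamma$, and its other arguments have order $\alpha$. Therefore $\|I_2\|^\bQ_{p_z,\gamma}\le C\|f\|\sum_{k=1}^nK^k$.

Finally, expand $V_s=\sum_{T\ne\one}\bU_s^T$. The jet $(1-\pi)P_{z_s}(V_s)$ consists of the terms whose grade is at least $\gamma$. By \eqref{eq:commute},
\[
I_3=\sum_{k=1}^n\frac1{k!}\sum_{a\in A_k}\ \sum_{\substack{T_1,\dots,T_k\in\scF^<\setminus\{\one\}\\ \sum_r\scG^{(a_r)}[T_r]\ge\gamma}}
\Lambda_{a,\partial_af(z_s)}\big[\Gamma\bU_s^{T_1},\dots,\Gamma\bU_s^{T_k}\big].
\]
The $r$-th argument has order $\scG^{(a_r)}[T_r]$, and these orders add up to at least $\gamma$. Therefore $\|I_3\|^\bQ_{p_z,\gamma}\le C\|f\|\sum_{k=1}^nK^k$. Adding the three bounds proves \eqref{eq:bound}.

\medskip\noindent\emph{Step 3: moments.}
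Take $\bQ=\bP$ and $J=[0,1]$. Then $K<\infty$, so $\|\bZ^\sharp\|^\bP_{p_z,\gamma}<\infty$. For $T\ne\one$, each term of \eqref{eq:Z} is a multiple of $\Lambda_{a,\partial_af(z_t)}[\bU_t^{T_1},\dots,\bU_t^{T_k}]$ with $\sum_r\scG^{(a_r)}[T_r]=\scG[T]$. Thus \eqref{eq:HL} at order $\scG[T]$, together with \eqref{eq:sup}, shows that $\sup_t|\la\bZ_t,T\ra|_{p_z[T]}\in L^{p_z[T]}(\Omega)$. For $T=\one$, the same follows from $p_z[\one]\le p_x[\one]$ and
\[
|f(z_t)|\le|f(0,\varepsilon_0)|+\|f\|\big(|\la\bX_t,\one\ra|+\bE|\la\bY_t,\one\ra|\big).
\]
Hence $\bZ\in\cD_\rw^{\gamma,p_z,q}$. \qed

\end{document}
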